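\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,fullpage,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[The sharp moment condition for lattice bosons]{The sharp moment condition for the dynamics of infinite systems of lattice bosons}
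\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many moments of the local particle number are needed to approximate the dynamics of lattice bosons by finite-volume dynamics. For the class of bounded pair potentials of finite range in dimension $d\geq2$, a uniform bound on the $p$-th moment suffices if and only if $p\geq(d-1)/2$. The previously known condition was $p>2d+2$. In particular, bounded mean density suffices precisely in dimensions $d\leq3$. Our error bound is optimal up to logarithms, and below the threshold the approximation fails for a repulsive, translation-invariant potential on $\Z^d$. Under the same moment condition we obtain a strongly continuous dynamics in the GNS representation of invariant states, and the KMS condition for limits of Gibbs states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

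Consider bosons on $\Z^d$ that hop between neighboring sites and interact through a bounded pair potential $v$ of finite range,
\begin{equation}\label{eq:Hintro}
H=-J\sum_{d(x,y)=1}a_x^*a_y+\sum_{x,y}v(x,y)\,a_x^*a_y^*a_xa_y .
\end{equation}
The choice $v(x,y)=U\delta_{x,y}$ gives the Bose--Hubbard model. The occupation numbers $N_x=a_x^*a_x$ are unbounded, so the Lieb--Robinson bound \cite{LR72} does not apply. This raises the question in which states the evolution of a local observable is the limit of its evolutions in finite volumes.

Deuchert, Lampart and Lemm \cite{DLL} studied this question on Buchholz's extension \cite{B18} of the resolvent algebra \cite{BG}. They considered limits of normal states $\gamma$ with
\begin{equation}\label{eq:moment}
\sup_x\gamma\big((1+N_x)^p\big)\leq M .
\end{equation}
Their main approximation theorem states that, for $p>2d+2$, cutting off the Hamiltonian at distance $\ell$ from an observable causes an error $O(\ell^{\,d+1-p/2})$ on bounded time intervals. From it they deduced the existence of a strongly continuous dynamics in the GNS representation, and the KMS condition for limits of Gibbs states that obey \eqref{eq:moment}.

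Most other work on bosonic Lieb--Robinson bounds concerns the shape of the light cone at large times. Kuwahara, Vu and Saito \cite{KVS} found a velocity of order $t^{d-1}$, up to logarithms, for states with stretched exponential moments. Elgart and Lemm \cite{EL} gave a shorter proof. Lemm and Rubiliani \cite{LRu} obtained a polynomial light cone from finitely many moments, with the same spatial decay $\ell^{\,d+1-p/2}$ as in \cite{DLL}. Translation-invariant systems with strong repulsion are treated in \cite{KL}, and long-range couplings, assuming sufficiently many moments, in \cite{RSK}. To our knowledge, the condition $p>2d+2$ has not been weakened in the setting of \cite{DLL}.

We find the exact range of exponents. The results are the following.
\begin{enumerate}[label=(\alph*)]
\item The approximation theorem holds on every $d$-dimensional graph for $p>(d-1)/2$, with error $O(\ell^{(d-1)/2-p}\sqrt{\log\ell})$. If $d\geq2$, it also holds for $p=(d-1)/2$. In three dimensions, $p>8$ is thus replaced by $p\geq1$.
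\item It fails for every $p<(d-1)/2$, already for a translation-invariant potential $v\geq0$ on $\Z^d$. The same potential shows that the error in (a) is optimal up to logarithms.
\item The results of \cite{DLL} on GNS dynamics and KMS states hold for all exponents in (a).
\end{enumerate}

The threshold has a simple heuristic explanation. With a pair interaction, a region with $n$ particles per site carries signals at speed at most of order $\sqrt n$. A ray whose $k$-th site holds slightly more than $k^2$ particles may therefore be traversed in finite time. A ray in a random direction meets a given site at distance $k$ with probability about $k^{1-d}$, so it contributes about $k^{2p+1-d}$ to the $p$-th moment there.

The proof of (a) follows the general strategy of \cite{KS,KVS,DLL}: one controls the transport of particles, truncates the occupation numbers, and applies a Lieb--Robinson argument. We use exponentially weighted number operators, as in \cite{EL}, and we concatenate short-time approximations, as in \cite{KS,KVS}. The velocity $\sqrt n$ was found by Wang and Hazzard \cite{WH} for a large-spin version of the Bose--Hubbard model. We obtain it for a truncation that is exact at low occupation. Lieb--Robinson bounds that disregard the interactions in part of the lattice appear in \cite{NR,BEGG}. The main new point is that the highly occupied sites are not removed. We decompose the state according to their location, truncate only in the annuli that avoid them, and show that the resulting errors can be summed over all locations.

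The idea of sending a signal along a highly occupied path is taken from \cite{KVS}, where the Hamiltonian depends on time. For (b) we realize such a path with a fixed Hamiltonian of the form \eqref{eq:Hintro}, as a chain of large spins in its ground state. We analyze the chain by Gaussian domination and sum rules, in the spirit of \cite{DLS,KLS}.

Section~\ref{sec:frame} fixes the notation. Section~\ref{sec:approx} contains the approximation theorem and the GNS dynamics, Section~\ref{sec:sharp} the counterexample, and Section~\ref{sec:KMS} the KMS condition. In each of them the results precede the proofs.

\section{The framework}\label{sec:frame}

Let $\Gamma$ be a connected graph with graph distance $d(x,y)$. We write $X\Subset\Gamma$ if $X$ is a finite nonempty subset, $X[\ell]=\{x:d(x,X)\leq\ell\}$, and $x[\ell]=\{x\}[\ell]$. As in \cite{DLL}, we assume that $\Gamma$ is $d$-dimensional: for some $d\geq1$ and $\sigma>0$,
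\[
|x[\ell+1]\setminus x[\ell]|\leq\sigma(\ell+1)^{d-1}\qquad(x\in\Gamma,\ \ell\in\N_0).
\]
Then all degrees are at most $\sigma$, and $|x[\ell]|\leq1+\sigma\ell^d$.

Let $\sF_\Lambda$ be the bosonic Fock space over $\ell^2(\Lambda)$, so that $\sF:=\sF_\Gamma\cong\sF_\Lambda\otimes\sF_{\Lambda^c}$. Put $N_\Lambda=\sum_{x\in\Lambda}N_x$. We fix $J>0$, $r\in\N$, and a bounded symmetric function $v:\Gamma\times\Gamma\to\R$ with $v(x,y)=0$ for $d(x,y)>r$. For finite or infinite $\Lambda\subseteq\Gamma$ let
\begin{equation}\label{eq:H}
H_\Lambda=-J\sum_{\substack{x,y\in\Lambda\\ d(x,y)=1}}a_x^*a_y+\sum_{x,y\in\Lambda}v(x,y)\,a_x^*a_y^*a_xa_y,
\qquad \tau_t^\Lambda(A)=\ue^{\ui tH_\Lambda}A\ue^{-\ui tH_\Lambda},
\end{equation}
with sums over ordered pairs. We omit the index if $\Lambda=\Gamma$. Each $H_\Lambda$ is a direct sum of bounded operators on the $n$-particle sectors. All commutator and Duhamel identities below are first read on these sectors, so no domain questions arise.

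\subsection{Algebras}
An operator is supported in $X$ if it acts only on the factor $\sF_X$. For $X\Subset\Gamma$, let $\fA_X$ consist of the bounded operators that are supported in $X$ and commute with $N_X$. Let $\fA\subset\mathcal L(\sF)$ be the norm closure of $\bigcup_X\fA_X$.

The results of \cite{DLL} are phrased in terms of the gauge-invariant resolvent algebras $\mathcal R_X^{\rm inv}$, $\mathcal R^{\rm inv}$ and the $\tau_t$-invariant Buchholz algebra $\mathcal B\subset\mathcal L(\sF)$. We need these only for comparison. One has $\mathcal R_X^{\rm inv}\subset\fA_X$, and averaging local approximants over the gauge group gives $\mathcal R^{\rm inv}\subset\fA$. Conversely, $A\1_{N_X\leq n}\in\mathcal R^{\rm inv}_X$ for $A\in\fA_X$, because the resolvent algebra over $X$ contains the compact operators on $\sF_X$ \cite[Sect.~5]{BG}. It follows that $\fA\subset\mathcal B$.

\subsection{States}
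For a state $\gamma$ on $\mathcal L(\sF)$ we use the seminorm
\[
\|B\|_\gamma=\gamma(B^*B)^{1/2}\leq\|B\| .
\]

\begin{defn}
Let $p>0$ and $M\geq1$. A state on $\mathcal L(\sF)$ is \emph{$(M,p)$-admissible} if it lies in the weak$^*$ closure of the normal states that satisfy \eqref{eq:moment}.
\end{defn}

This is the notion of \cite{DLL}, where $p\geq1$ and states are defined on the Buchholz algebra over a set $\Lambda\subseteq\Gamma$. Every state that is admissible there is the restriction of one that is admissible here. To see this, extend the approximating normal states by the vacuum outside $\Lambda$ and pass to a convergent subnet.

\section{Propagation bounds and finite-volume approximations}\label{sec:approx}

Throughout this section we assume that
\begin{equation}\label{eq:range}
p>\frac{d-1}2,\qquad\text{or}\qquad p=\frac{d-1}2\ \text{ and }\ d\geq2 .
\end{equation}
For $\ell\geq3$ define
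\[
\eps_p(\ell)=\begin{cases}
\ell^{(d-1)/2-p}\,(\log\ell)^{1/2}&\text{if }p>(d-1)/2,\\
(\log\ell)^{1-d/2}&\text{if }p=(d-1)/2,\ d>2,\\
(\log\log\ell)^{-1/2}&\text{if }p=1/2,\ d=2.
\end{cases}
\]
In each case $\eps_p(\ell)\to0$ as $\ell\to\infty$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:range}, and let $T>0$ and $X\Subset\Gamma$. There is a constant $C$, depending only on $d,\sigma,J,r,\|v\|_\infty,p,T$ and $\diam X$, such that
\begin{equation}\label{eq:main}
\sup_{|t|\leq T}\big\|\tau_t^\Lambda(A)-\tau_t^{X[\ell]}(A)\big\|_\gamma\leq C\sqrt M\,\eps_p(\ell)\,\|A\|
\end{equation}
for all $\ell\geq3$, all $X[\ell]\subseteq\Lambda\subseteq\Gamma$, all $A\in\fA_X$ and all $(M,p)$-admissible states $\gamma$. The bound remains true with $\gamma\circ\tau_u$, $|u|\leq T$, in place of $\gamma$.
\end{thm}

\begin{rmk}
The Cauchy--Schwarz inequality and \eqref{eq:main}, applied to $A$ and $A^*$, give
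\begin{equation}\label{eq:weak}
\Big|\gamma\Big(\big(\tau_t^\Lambda(A)-\tau_t^{X[\ell]}(A)\big)B\Big)\Big|\leq C\sqrt M\,\eps_p(\ell)\,\|A\|\|B\|
\end{equation}
for every bounded $B$, and the same bound with $B$ on the left. This contains the approximation theorem of \cite[Sect.~4]{DLL}. If $B$ is supported outside $X[\ell]$, then $|\gamma([\tau_t(A),B])|$ is at most twice the right-hand side of \eqref{eq:weak}.
\end{rmk}

\begin{thm}\label{thm:GNS}
Assume \eqref{eq:range}. Let $\gamma$ be $(M,p)$-admissible, with $\gamma(\tau_t(A))=\gamma(A)$ for all $A\in\fA$ and $t\in\R$. Let $(\mathscr H_\gamma,\pi_\gamma,\Omega_\gamma)$ be the GNS representation of $\gamma|_\fA$. Then the norm limits
\[
U_\gamma(t)\pi_\gamma(A)\Omega_\gamma=\lim_{\Lambda\uparrow\Gamma}\pi_\gamma(\tau_t^\Lambda(A))\Omega_\gamma\qquad(A\in\fA_X,\ X\Subset\Gamma),
\]
taken over finite $\Lambda$, exist and define a strongly continuous unitary group on $\mathscr H_\gamma$.
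\end{thm}

Since $\|A\1_{N_X>n}\|_\gamma\to0$, the space $\mathscr H_\gamma$ is also the GNS space of $\gamma|_{\mathcal R^{\rm inv}}$, which is the one used in \cite{DLL}. We first deduce Theorem~\ref{thm:GNS} from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:GNS}]
Let $[B]$ be the class of $B$ in the GNS space of $\gamma$ on $\mathcal L(\sF)$, and identify $\mathscr H_\gamma$ with the closure of $[\fA]$. For $A\in\fA_X$, Theorem~\ref{thm:main} gives $[\tau_t^\Lambda(A)]\to[\tau_t(A)]$, locally uniformly in $t$. Hence $U_\gamma(t)[A]=[\tau_t(A)]\in\mathscr H_\gamma$, and $U_\gamma(t)$ is isometric by invariance. The last assertion of Theorem~\ref{thm:main} gives
\[
U_\gamma(u)U_\gamma(t)[A]=\lim_\Lambda[\tau_u(\tau_t^\Lambda(A))]=[\tau_{u+t}(A)],
\]
so $U_\gamma$ is a unitary group. For $X\subseteq Y\Subset\Gamma$ and $n\in\N$, inserting $\1_{N_Y\leq n}+\1_{N_Y>n}$ yields
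\begin{equation}\label{eq:equi}
\|\tau_t^Y(A)-\tau_s^Y(A)\|_\gamma\leq2\|A\|\Big(|t-s|\,\|H_Y\1_{N_Y\leq n}\|+\big(M|Y|^{1+p}n^{-p}\big)^{1/2}\Big)
\end{equation}
for every $(M,p)$-admissible state. Thus $t\mapsto[\tau_t^Y(A)]$ is continuous, and so is its locally uniform limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $A\in\fA_X$ with $\|A\|\leq1$. Constants, and the meaning of ``large'', depend only on the parameters listed in the theorem.

A \emph{word} is a finite product of unitaries $\ue^{\ui sH_Y}$, with arbitrary $Y\subseteq\Gamma$ and $s\in\R$, and of at most one factor $A$. Its \emph{length} is the sum of the numbers $|s|$. We measure the number of particles near $x$ by
\[
E_x=\sum_{y\in\Gamma}\ue^{-d(x,y)}N_y .
\]
These operators are diagonal in the occupation number basis. The first lemma says that a word increases $E_x$ by at most a constant factor, up to an exponentially small error.

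\begin{lm}\label{lem:envelope}
There is $C_0\geq1$ such that for all $x\in\Gamma$, all $\mu\geq2$ and all words $W$ of length at most $6T$,
\[
\big\|E_x\1_{\ue E_x\geq C_0\mu}\,W\,\1_{E_x\leq\mu}\big\|\leq\ue^{-\mu}.
\]
\end{lm}

\begin{proof}
Let $F(E)=(1+E/\mu)^\mu$, $F=F(E_x)$ and $w_y=\ue^{-d(x,y)}$. A hop from $z$ to a neighbor $y$ changes the value $E$ of $E_x$ to $E'=E+w_y-w_z$. Here $|w_y-w_z|\leq\min(1,2w_y,2w_z)$. Since $(\log F)'(E)=\mu/(\mu+E)\leq1$, we have
\[
\Big|\frac{F(E')}{F(E)}-1\Big|\leq\frac{2\mu|w_y-w_z|}{\mu+\min(E,E')}\leq\frac{8\mu\min(w_y,w_z)}{\mu+\max(E,E')} .
\]
The corresponding matrix element of $a_y^*a_z$ is at most the value of $N_y+N_z$, which the hop does not change. Summing over ordered pairs of neighbors gives $\sum\min(w_y,w_z)(N_y+N_z)\leq2\sigma E_x$. The interaction commutes with $F$. Hence all absolute row and column sums of $FH_YF^{-1}-H_Y$ are at most $16J\sigma\mu$. By the Schur test and the Dyson expansion,
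\[
\|F\ue^{\ui sH_Y}F^{-1}\|\leq\ue^{16J\sigma\mu|s|}.
\]

The operator $A$ preserves the joint eigenspaces of $N_X$ and the $N_y$, $y\notin X$. On each of them the values of $E_x$ differ by at most a factor $\ue^{\diam X}$, so $\|FAF^{-1}\|\leq\ue^{\mu\diam X}$. Altogether $\|FW\1_{E_x\leq\mu}\|\leq\ue^{C\mu}$. Finally, $E/F(E)\leq\mu(1+C_0/\ue)^{1-\mu}$ for $\ue E\geq C_0\mu$. The claim follows for large $C_0$.
\end{proof}

Now fix a scale $R=2^j$, with $j$ large. The set $X[2R]\setminus X[R]$ contains the $m=\lfloor R/(2jr)\rfloor$ disjoint annuli
\[
G_i=X[\rho_i+jr]\setminus X[\rho_i-jr],\qquad\rho_i=R+(2i-1)jr,\qquad1\leq i\leq m .
\]
Let $I\subseteq\{1,\dots,m\}$ with $|I|\geq m/2$, let $G=\bigcup_{i\in I}G_i$, and let $\lambda\in\N$. We put $b_x=a_x$ for $x\notin G$. For $x\in G$ we define $b_x$ on the occupation number basis of $\sF_{\{x\}}$ by
\[
b_x|n\rangle=\sqrt{\min(n,2\lambda+1-n)}\;|n-1\rangle\quad(1\leq n\leq2\lambda),\qquad b_x|n\rangle=0\quad\text{otherwise}.
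\]
Let $\widetilde H_Y$ be obtained from $H_Y$ by replacing $a_x^*a_y$ with $b_x^*b_y$ in the hopping term, and let $\widetilde\tau^Y$ be its dynamics. These Hamiltonians commute with $P=\prod_{x\in G}\1_{N_x\leq2\lambda}$. The next lemma requires no control of the particles outside $G$.

\begin{lm}\label{lem:LR}
There is $c>0$ such that the following holds for large $j$ and $\lambda\leq R^4$. If $O$ is bounded and supported in $X[R]$, $\Lambda\supseteq X[2R]$, and $|t|\leq cR/\sqrt\lambda$, then
\[
\big\|\big(\widetilde\tau_t^{\Lambda}(O)-\widetilde\tau_t^{X[2R]}(O)\big)P\big\|\leq2\ue^{-2R}\|O\| .
\]
\end{lm}

\begin{proof}
We work on the range of $P$, where the tensor factor at each $x\in G$ has dimension $2\lambda+1$. We treat $t\geq0$; negative times are analogous. Write $\alpha_t=\widetilde\tau_t^\Lambda$, $\alpha_t'=\widetilde\tau_t^{X[2R]}$ and $\delta_t=\alpha_t-\alpha_t'$. Then $\delta_0=0$ and
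\begin{equation}\label{eq:Leibniz}
\delta_t(O_1O_2)=\delta_t(O_1)\alpha'_t(O_2)+\alpha_t(O_1)\delta_t(O_2).
\end{equation}
For $x\in G$ let $u_x(t)=\max(\|\delta_t(b_x)\|,\|\delta_t(N_x)\|)$.

\emph{Step 1: propagation inside an annulus.} For $x\in G$ we have $\|b_x\|=\sqrt\lambda$ and
\[
[b_x,b_x^*]=\1_{N_x<\lambda}-\1_{N_x>\lambda}=\varphi(N_x-\lambda).
\]
Here $\varphi$ is a fixed smooth function with $\varphi(0)=0$, $\varphi=1$ on $(-\infty,-1]$, and $\varphi=-1$ on $[1,\infty)$. The Fourier transform of $\varphi'$ is integrable, and $\|\delta_t(\ue^{\ui\xi N_x})\|\leq|\xi|\,\|\delta_t(N_x)\|$. Therefore
\begin{equation}\label{eq:Lip}
\|\delta_t(\varphi(N_x-\lambda))\|\leq C\|\delta_t(N_x)\| .
\end{equation}
If $x[r]\subseteq G$, both Hamiltonians have the same commutators
\[
[\widetilde H,N_x]=J\sum_{y:\,d(x,y)=1}(b_x^*b_y-b_y^*b_x),\qquad
[\widetilde H,b_x]=J\varphi(N_x-\lambda)\sum_{y:\,d(x,y)=1}b_y-V_xb_x,
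\]
where $V_x=2\sum_yv(x,y)N_y$. By \eqref{eq:Leibniz} and \eqref{eq:Lip},
\[
\|\partial_t\delta_t(N_x)\|+\big\|\partial_t\delta_t(b_x)+\ui\alpha_t(V_x)\delta_t(b_x)\big\|\leq\kappa\sqrt\lambda\max_{y\in x[r]}u_y(t)
\]
with a constant $\kappa\geq1$. The operator $\alpha_t(V_x)$ may be of order $\lambda$. It is self-adjoint, however, so this term is removed by multiplying $\delta_t(b_x)$ from the left with a unitary propagator. We obtain
\begin{equation}\label{eq:inside}
u_x(t)\leq\kappa\sqrt\lambda\int_0^t\max_{y\in x[r]}u_y(s)\,\ud s\qquad\text{if }x[r]\subseteq G .
\end{equation}

\emph{Step 2: operators enclosed by an annulus.} Let $i\in I$ and $Y=X[\rho_i]$. The coupling $B=\widetilde H_\Lambda-\widetilde H_Y-\widetilde H_{\Lambda\setminus Y}$ consists of $O(R^d)$ terms supported in $G_i'=X[\rho_i+r]\setminus X[\rho_i-r]$. It does not change if $\Lambda$ is replaced by $X[2R]$. For $O'$ supported in $Y$ we have
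\[
\alpha_t(O')=\mathcal U_t\,\widetilde\tau_t^Y(O')\,\mathcal U_t^*,\qquad\mathcal U_t=\ue^{\ui t\widetilde H_\Lambda}\ue^{-\ui t(\widetilde H_\Lambda-B)},\qquad\partial_t\mathcal U_t=\ui\alpha_t(B)\,\mathcal U_t .
\]
The same formulas hold for $\alpha'_t$ with a unitary $\mathcal U'_t$, and $\|\mathcal U_t-\mathcal U_t'\|\leq\int_0^t\|\delta_s(B)\|\,\ud s$. With \eqref{eq:Leibniz} this gives
\begin{equation}\label{eq:enclosed}
\|\delta_t(O')\|\leq CR^d\lambda\,\|O'\|\int_0^t\max_{x\in G_i'}u_x(s)\,\ud s .
\end{equation}

\emph{Step 3: iteration.} Let $i\in I$. Suppose that $\|\delta_t(O')\|\leq D\|O'\|t^k/k!$ for all $t\geq0$ and all $O'$ supported in $X[\rho_i+jr]$. Then $u_x(t)\leq2\lambda Dt^k/k!$ on $G_i$. Apply \eqref{eq:inside} $j-1$ times, each time removing a layer of width $r$ from both sides of $G_i$. This bounds $u_x$ on $G_i'$. By \eqref{eq:enclosed}, every $O'$ supported in $X[\rho_i]$ then satisfies
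\[
\|\delta_t(O')\|\leq CR^d\lambda^2(\kappa\sqrt\lambda)^{j-1}D\|O'\|\frac{t^{k+j}}{(k+j)!}\leq(C_1\sqrt\lambda)^jD\|O'\|\frac{t^{k+j}}{(k+j)!},
\]
because $R^d\lambda^2\leq2^{(d+8)j}$. We start from the trivial bound $D=2$, $k=0$, and run through $I$ in decreasing order. We end with $k=j|I|\geq R/(8r)$ and
\[
\|\delta_t(O)\|\leq2\big(\ue C_1\sqrt\lambda\,t/k\big)^k\|O\|\leq2(8\ue rC_1c)^k\|O\| .
\]
It remains to choose $c$ with $8\ue rC_1c\leq\ue^{-16r}$.
\end{proof}

We next let the configuration determine the set $I$. Given $\mu$, call the annulus $G_i$ \emph{good} if $E_x\leq\mu$ for all $x\in G_i$. Let $\Pi_{j,\mu}$ be the projection onto the configurations with at least $m/2$ good annuli.

\begin{prop}\label{prop:scale}
There is $c_0>0$ such that the following holds for large $j$, $R=2^j$ and $3R\leq\mu\leq R^3$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma$ is normal and satisfies \eqref{eq:moment}, then $\gamma(\1-\Pi_{j,\mu})\leq CMjR^{d-1}\mu^{-p}$.
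\item Let $O$ and $U$ be words of length at most $2T$, where $O$ is supported in $X[R]$ and $U$ has no factor $A$. If $\Lambda\supseteq X[2R]$ and $|s|\leq\min(T,c_0R/\sqrt\mu)$, then
\[
\big\|\big(\tau_s^\Lambda(O)-\tau_s^{X[2R]}(O)\big)U\,\Pi_{j,\mu}\big\|\leq C\ue^{-R}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\gamma(E_x^p)\leq CM$, by Minkowski's inequality if $p\geq1$ and by subadditivity of the $p$-th power if $p<1$. So the expected number of sites $x\in X[2R]$ with $E_x>\mu$ is at most $CMR^d\mu^{-p}$. On the range of $\1-\Pi_{j,\mu}$ there are at least $m/2\geq R/(8jr)$ such sites. Markov's inequality gives the claim.

(ii) Write $\Pi_{j,\mu}=\sum_{|I|\geq m/2}Q_I$, where $Q_I$ projects onto the configurations whose good annuli are exactly the $G_i$, $i\in I$. Fix $I$ and truncate as above, with $\lambda=\lceil C_0\mu\rceil\leq R^4$.

Let $x\in G$ and let $y$ be a neighbor of $x$. The operator $a_x^*a_y-b_x^*b_y$ and its adjoint are weighted shifts in the occupation number basis. Their weights are at most $N_x+N_y$, and they vanish if $N_x+N_y\leq\lambda$. Since $N_x+N_y\leq\ue E_x$ and $Q_I\leq\1_{E_x\leq\mu}$, Lemma~\ref{lem:envelope} gives
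\begin{equation}\label{eq:trunc}
\|(H_Y-\widetilde H_Y)WQ_I\|+\|(\1-P)WQ_I\|\leq CR^d\ue^{-\mu}\leq C\ue^{-2R}
\end{equation}
for all $Y$ and all words $W$ of length at most $6T$. Now write
\[
\tau_s^Y(O)-\widetilde\tau_s^Y(O)=\big(\ue^{\ui sH_Y}-\ue^{\ui s\widetilde H_Y}\big)O\ue^{-\ui sH_Y}+\ue^{\ui s\widetilde H_Y}O\big(\ue^{-\ui sH_Y}-\ue^{-\ui s\widetilde H_Y}\big).
\]
Expand both differences by Duhamel's formula, with the untruncated evolution to the right of $H_Y-\widetilde H_Y$. Then \eqref{eq:trunc} shows that $\|(\tau_s^Y(O)-\widetilde\tau_s^Y(O))UQ_I\|\leq C\ue^{-2R}$. We use this for $Y=\Lambda$ and $Y=X[2R]$, insert $P$ to the left of $U$ by \eqref{eq:trunc}, and apply Lemma~\ref{lem:LR}. For small $c_0$ the result is
\[
\big\|\big(\tau_s^\Lambda(O)-\tau_s^{X[2R]}(O)\big)UQ_I\big\|\leq C\ue^{-2R}.
\]
There are at most $2^m\leq\ue^R$ sets $I$, and summing over them proves (ii).
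\end{proof}

If $p>(d-1)/2$, one scale covers the whole time interval. At the endpoint each dyadic scale covers only a short time, and we use that these times have a divergent sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The asserted inequality is preserved by weak$^*$ limits, so we may assume that $\gamma$ is normal and satisfies \eqref{eq:moment}. We may also assume that $\ell$ is large. Define $n$ by $2^{n+1}\leq\ell<2^{n+2}$. We choose a set $\mathcal J$ of scales and times $s_j$ with $\sum_{j\in\mathcal J}s_j=2T$. If $p>(d-1)/2$, let $\mathcal J=\{n\}$ and $s_n=2T$. If $p=(d-1)/2$, let
\[
\mathcal J=\N\cap[\sqrt n,n],\qquad s_j=\frac{2T}{\Sigma}\,j^{-1/(2p)},\qquad\Sigma=\sum_{j\in\mathcal J}j^{-1/(2p)} .
\]
Put $\mu_j=(c_02^j/s_j)^2$ and $\Pi_j=\Pi_{j,\mu_j}$. Since $n^{-C}\leq s_j\leq2T$ and $j\geq\sqrt n$, we have $3\cdot2^j\leq\mu_j\leq8^j$ for large $n$. By Proposition~\ref{prop:scale}(i),
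\begin{equation}\label{eq:badscale}
\gamma(\1-\Pi_j)\leq CMj\,2^{j(d-1-2p)}s_j^{2p}\leq CM\eps_p(\ell)^2\qquad(j\in\mathcal J).
\end{equation}
The second inequality is immediate if $p>(d-1)/2$. At the endpoint the middle term is a constant times $M\Sigma^{1-d}$. There $\Sigma\geq cn^{(d-2)/(d-1)}$ if $d>2$, and $\Sigma\geq c\log n$ if $d=2$.

For $\mathcal S\subseteq\mathcal J$ let $Q^{\mathcal S}=\prod_{j\in\mathcal S}\Pi_j\prod_{j\in\mathcal J\setminus\mathcal S}(\1-\Pi_j)$. Let $Q$ be the sum of these mutually orthogonal projections over all $\mathcal S$ with $\sum_{j\in\mathcal S}s_j\geq T$. Then $\1-Q\leq T^{-1}\sum_js_j(\1-\Pi_j)$, and \eqref{eq:badscale} gives
\begin{equation}\label{eq:badQ}
\gamma(\1-Q)\leq CM\eps_p(\ell)^2 .
\end{equation}

Fix such a set $\mathcal S=\{j_1<\dots<j_k\}$, and let $|t|,|u|\leq T$. Write $t=t_1+\dots+t_k$ with $|t_i|\leq s_{j_i}$ and $\sum_i|t_i|=|t|$. Define
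\[
O_0=A,\qquad O_i=\tau_{t_i}^{X[2^{j_i+1}]}(O_{i-1}).
\]
Then $O_{i-1}$ is a word of length at most $2T$, supported in $X[2^{j_i}]$. For every $Y\supseteq X[\ell]$,
\[
\tau_t^Y(A)-O_k=\sum_{i=1}^k\tau^Y_{t_{i+1}+\dots+t_k}\big(\tau_{t_i}^Y(O_{i-1})-O_i\big).
\]
Multiply by $\ue^{-\ui uH}Q^{\mathcal S}$ from the right. As $Q^{\mathcal S}\leq\Pi_{j_i}$, Proposition~\ref{prop:scale}(ii) bounds the $i$-th term by $C\exp(-2^{j_i})$. The operator $O_k$ does not depend on $Y$. Hence $D=\tau_t^\Lambda(A)-\tau_t^{X[\ell]}(A)$ satisfies $\|D\ue^{-\ui uH}Q^{\mathcal S}\|\leq C\exp(-2^{\sqrt n})$. There are at most $2^n$ sets $\mathcal S$. With \eqref{eq:badQ} we find
\[
\|D\|_{\gamma\circ\tau_u}\leq\|D\ue^{-\ui uH}Q\|+2\gamma(\1-Q)^{1/2}\leq C2^n\exp(-2^{\sqrt n})+C\sqrt M\eps_p(\ell).
\]
The first term decays faster than any power of $\ell$, which completes the proof.
\end{proof}

\section{Optimality of the moment condition}\label{sec:sharp}

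We now show that neither the range \eqref{eq:range} nor the power of $\ell$ in \eqref{eq:main} can be improved on $\Z^d$.

\begin{thm}\label{thm:sharp}
Let $\Gamma=\Z^d$ and $J>0$. There are a translation-invariant potential $v\geq0$ of finite range, with $v(x,x)>0$, and a set $X\Subset\Z^d$ with the following property. For every $T>0$ there is an observable $A\in\fA_X$, given by a real, finitely supported function of $(N_x)_{x\in X}$, such that:
\begin{enumerate}[label=(\alph*)]
\item If $d\geq2$, there are $t\in[0,T]$ and a state $\gamma$ with
\[
\|\tau_t(A)-O\|_\gamma\geq1\qquad\text{for all self-adjoint }O\in\fA ,
\]
and for every $0<p<(d-1)/2$ this state is $(M_p,p)$-admissible with some $M_p<\infty$.
\item If $p$ satisfies \eqref{eq:range}, there is $c>0$ such that for every integer $\ell\geq3$ some $(2,p)$-admissible state $\gamma$ satisfies
\[
\sup_{|t|\leq T}\big\|\tau_t(A)-\tau_t^{X[\ell]}(A)\big\|_\gamma\geq c\,\ell^{(d-1)/2-p}(\log\ell)^{-2p}.
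\]
\end{enumerate}
\end{thm}

\begin{rmk}
We have $A\in\mathcal R_X^{\rm inv}$ and $B=\tau_t(A)-\tau_t^{X[\ell]}(A)\in\mathcal B$. For this $B$, $\Lambda=\Gamma$, and the state and time in (a), the left-hand side of \eqref{eq:weak} is at least one for every $\ell$. So for $p<(d-1)/2$ the approximation theorem also fails in the form stated in \cite{DLL}. In particular, it fails for $p=1$ if $d\geq4$.

Optimality refers to the class of all potentials in \eqref{eq:H}. We make no such claim for an individual potential, such as the on-site one, and we do not determine the exact logarithmic factors.
\end{rmk}

Multiplying $H$ by a constant only rescales $v$ and the time, so we assume $J=1/2$. We first construct spin chains of arbitrary length whose two ends communicate within a fixed time. We then realize them by bosons.

\subsection{A chain of large spins}

The chain depends on a length $L\geq2$ and a large integer $K$. Until $K$ is fixed in Section~\ref{sec:sharpproof}, constants depend only on $d$.

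For $0\leq k<L$ let $g_k$ be the smallest power of two with $g_k\geq(k+1)\log^2(k+3)$, and put $g_L=0$. For $1\leq k\leq L$ define
\[
f_k=(-1)^k\sqrt{g_{k-1}+g_k},\qquad s_k=\begin{cases}Kg_k^2&\text{if }k<L,\\ Kg_{L-1}&\text{if }k=L,\end{cases}\qquad m_k=\frac{f_k^2}{s_k}.
\]
The $s_k$ are integers with $s_k\geq K$. Since $\sum_{k<L}g_k^{-1}\leq C$,
\begin{equation}\label{eq:sums}
\sum_{k=1}^Lm_k\leq\frac CK,\qquad m_1,m_L\geq\frac cK,\qquad\sum_{k=1}^Ls_k^{-1/2}\leq CK^{-1/2}.
\end{equation}
At site $k$ we place a spin $(S_k^1,S_k^2,S_k^3)$ of size $s_k$. Write $Z_k=S_k^3$, $n_k=s_k-S_k^1\geq0$, $w_k=Z_k/f_k$ and $w_0=0$. The Hamiltonian is
\begin{equation}\label{eq:chain}
\sfH=\sum_{k=1}^Ln_k+\sum_{k=0}^{L-1}g_k(w_{k+1}-w_k)^2=\sum_{k=1}^Ln_k+Z\cdot qZ .
\end{equation}
The matrix $q$ is positive definite and tridiagonal, with
\[
q_{kk}=1,\qquad q_{k,k+1}=\big[(1+g_{k-1}/g_k)(1+g_{k+1}/g_k)\big]^{-1/2}.
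\]
Only finitely many ratios of consecutive $g_k$ occur. Hence all $q_{k,k+1}$ lie in a finite set $\{q^{(1)},\dots,q^{(\nu)}\}\subset(0,1)$ that does not depend on $K$ or $L$.

One may think of \eqref{eq:chain} as a string of masses $m_k$ with displacements $w_k$, tied to a wall at $k=0$ and free at $k=L$. Its total mass and its total compliance are bounded uniformly in $L$. A force on the last mass should therefore be felt at the wall after a bounded time.

In the joint eigenbasis of the $Z_k$, the matrix of $\sfH$ is real and irreducible, with nonpositive off-diagonal entries. So $\sfH$ has a unique normalized positive ground state $\psi$, with energy $\mathsf E$. We write $\langle\,\cdot\,\rangle$ for expectations in $\psi$, and $\sfG=\sfH-\mathsf E$. The symmetry $Z\mapsto-Z$ gives $Z_k\psi\perp\psi$. Negative powers of $\sfG$ are taken on $\psi^\perp$. The response function
\[
\Xi_L(t)=\langle w_L\psi,\sin(t\sfG)\,w_1\psi\rangle=\operatorname{Im}\langle w_L\psi,\ue^{\ui t\sfG}w_1\psi\rangle
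\]
measures the communication between the two ends.

\begin{prop}\label{prop:response}
For large $K$ and all $L\geq2$ there is $t_L\in[0,CK^{-1/2}]$ with $\Xi_L(t_L)\geq cK^{1/2}$. Moreover, $\|w_L\psi\|\leq CK^{1/4}$ and $\sup_t|\Xi_L'(t)|\leq CK$.
\end{prop}

The proof needs two lemmas on the ground state. The first is a form of Gaussian domination. It is obtained from a Gaussian Fourier representation with nonnegative weight, an idea familiar from \cite{FP}.

\begin{lm}\label{lem:GD}
For $a,a'\in\R^L$,
\begin{equation}\label{eq:GD}
\|\sfG^{-1/2}(a\cdot Z)\psi\|^2\leq\tfrac14\,a\cdot q^{-1}a,\qquad
\langle(a\cdot Z)\psi,\sfG\,(a'\cdot Z)\psi\rangle=\tfrac12\sum_ka_ka_k'\langle S_k^1\rangle .
\end{equation}
In particular, $\|\sfG^{-1/2}w_1\psi\|^2\leq1/(4g_0)$, and for all $k$,
\begin{gather}
\|\sfG^{-1/2}w_k\psi\|\leq C,\qquad\|\sfG^{1/2}w_k\psi\|\leq m_k^{-1/2},\qquad\langle w_k^2\rangle\leq Cm_k^{-1/2},\label{eq:wbounds}\\
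\langle Z_k^2\rangle\leq Cs_k,\qquad|\langle Z_k(qZ)_k\rangle|\leq s_k^{1/2}.\label{eq:Zbounds}
\end{gather}
\end{lm}

\begin{proof}
For $h\in\R^L$ let $\mathsf E(h)$ be the lowest eigenvalue of $\sfH(h)=\sum_kn_k+(Z-h)\cdot q(Z-h)$. Let $\phi=\bigotimes_k\phi_k$, where $\phi_k$ is the positive unit vector with $n_k\phi_k=0$. It overlaps the positive ground state of $\sfH(h)$, so
\[
\mathsf E(h)=-\lim_{\beta\to\infty}\beta^{-1}\log\langle\phi,\ue^{-\beta\sfH(h)}\phi\rangle .
\]
Apply the Trotter formula with step $\eps$. In each factor write $\ue^{-\eps(Z-h)\cdot q(Z-h)}=\mathbb E\,\ue^{\ui\zeta\cdot(Z-h)}$, where $\zeta$ is a centered Gaussian vector with covariance $2\eps q$. With independent copies $\zeta^{(i)}$, the approximant to $\langle\phi,\ue^{-\beta\sfH(h)}\phi\rangle$ becomes
\[
\mathbb E\Big[\ue^{-\ui h\cdot\sum_i\zeta^{(i)}}\prod_k\Big\langle\phi_k,\prod_i\big(\ue^{-\eps n_k}\ue^{\ui\zeta_k^{(i)}Z_k}\big)\phi_k\Big\rangle\Big].
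\]
Realize spin $s_k$ on the symmetric tensor product of $2s_k$ spins $1/2$. The $k$-th factor is then the $2s_k$-th power of the same matrix element for spin $1/2$. For spin $1/2$, let $|\pm\rangle$ be the real eigenvectors of $S^1$. Both $n$ and $\ui Z$ are real matrices in the basis $|+\rangle,\ui|-\rangle$, so this matrix element is real. Since $2s_k$ is even, the $k$-th factor is nonnegative. The approximant is therefore largest at $h=0$, and $\mathsf E(h)\geq\mathsf E$.

Second-order perturbation theory gives
\[
\mathsf E(h)=\mathsf E+h\cdot qh-4\|\sfG^{-1/2}(qh\cdot Z)\psi\|^2+O(|h|^3).
\]
Taking $h$ along $q^{-1}a$ proves the inequality in \eqref{eq:GD}. The identity follows by polarization from $[Z_k,[\sfH,Z_l]]=\delta_{kl}S_k^1$ and the sum rule
\begin{equation}\label{eq:sumrule}
\langle O\psi,\sfG\,O\psi\rangle=\tfrac12\langle[O,[\sfH,O]]\rangle\qquad(O=O^*).
\end{equation}

We have $a\cdot q^{-1}a=\sup_z(a\cdot z)^2/(z\cdot qz)$. If $a\cdot Z=w_k$, this is at most $\sum_{l<k}g_l^{-1}$, by \eqref{eq:chain} and the Cauchy--Schwarz inequality. If $a\cdot Z=(qZ)_k$, it equals one. The remaining bounds now follow from \eqref{eq:GD}, from $|\langle\eta,\eta'\rangle|\leq\|\sfG^{1/2}\eta\|\|\sfG^{-1/2}\eta'\|$ for $\eta'\perp\psi$, and from $Z_k^2=m_ks_kw_k^2$.
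\end{proof}

The second lemma shows that every spin is almost aligned with the first axis.

\begin{lm}\label{lem:n}
For large $K$ we have $\langle n_k^2\rangle\leq Cs_k$ for all $k$.
\end{lm}

\begin{proof}
Fix $k$ and write $s=s_k$, $n=n_k$. We regard $\psi$ as a function of the eigenvalue $z\in\{-s,\dots,s\}$ of $Z_k$, with values in the space of the other spins. Then $\sfH'=\sfH-n$ acts by multiplication with
\[
\sfH'(z)=z^2+2zB+\sfH'',\qquad B=\sum_{l\neq k}q_{kl}Z_l ,
\]
where $\sfH''$ does not depend on $z$. We use this formula for all real $z$. The matrix elements of $S^1$ show that $n=\mathsf c^*\mathsf c$, where for $y\in\Z+\frac12$ with $|y|<s$,
\[
(\mathsf c\phi)(y)=\alpha_y^+\phi(y+\tfrac12)-\alpha_y^-\phi(y-\tfrac12),\qquad\alpha_y^\pm=\sqrt{(s\pm y+\tfrac12)/2}.
\]
Note that $(\alpha_y^\pm)^2\leq s$ and $(\alpha_y^+-\alpha_y^-)^2\leq y^2/s$.

We claim that for all such $y$,
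\begin{equation}\label{eq:local}
\mathsf E-\sfH'(y)\leq C\big(s^{1/2}+y^2/s\big).
\end{equation}
Let $\phi$ be a real unit vector for spin $k$ that is symmetric about $y$. Testing $\sfH\geq\mathsf E$ on products of $\phi$ with arbitrary vectors for the other spins gives
\[
\mathsf E-\sfH'(y)\leq\|\mathsf c\phi\|^2+\sum_z(z-y)^2\phi(z)^2 .
\]
If $|y|>s/2$, take $\phi$ supported on $y\pm\frac12$ and use $n\leq2s\leq8y^2/s$. If $|y|\leq s/2$, take $\phi(z)$ proportional to $(s^{1/4}-|z-y|)_+$. Then the last sum is at most $s^{1/2}$, and $\sum_z(\phi(z+1)-\phi(z))^2\leq Cs^{-1/2}$. The bounds on $\alpha^\pm$ give $\|\mathsf c\phi\|^2\leq C(s^{1/2}+y^2/s)$. This proves \eqref{eq:local}.

Since $\sfH'(y\pm\frac12)=\sfH'(y)\pm(y+B)+\frac14$, we have
\[
(\mathsf c\sfH'\psi)(y)=\big(\sfH'(y)+\tfrac14\big)(\mathsf c\psi)(y)+(y+B)\big(\alpha_y^+\psi(y+\tfrac12)+\alpha_y^-\psi(y-\tfrac12)\big).
\]
Take the scalar product of the last term with $(\mathsf c\psi)(y)$. The mixed terms cancel because $\psi$ is real, and the sum over $y$ equals
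\[
\Big\langle\tfrac{s+Z_k}2\big(Z_k+B-\tfrac12\big)-\tfrac{s-Z_k}2\big(Z_k+B+\tfrac12\big)\Big\rangle=\langle Z_k(qZ)_k\rangle-\frac s2 .
\]
The eigenvalue equation $n\psi=(\mathsf E-\sfH')\psi$ therefore gives
\[
\langle n^2\rangle=\sum_y\big\langle(\mathsf c\psi)(y),\big(\mathsf E-\sfH'(y)-\tfrac14\big)(\mathsf c\psi)(y)\big\rangle-\langle Z_k(qZ)_k\rangle+\frac s2 .
\]
Now use \eqref{eq:local}, \eqref{eq:Zbounds} and $\sum_yy^2\|(\mathsf c\psi)(y)\|^2\leq Cs(\langle Z_k^2\rangle+1)$. We get $\langle n^2\rangle\leq Cs^{1/2}\langle n\rangle+Cs$. As $\langle n\rangle\leq\langle n^2\rangle^{1/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
The last two assertions follow from \eqref{eq:sums} and \eqref{eq:wbounds}. For the first, we introduce the analogues of the center of mass and the total momentum of the string,
\[
\Phi=\sum_k\frac{f_k}{s_k}Z_k,\qquad\mathsf P=\sum_k\frac{f_k}{s_k}S_k^2,\qquad\eta=\sfG\Phi\psi=[\sfH,\Phi]\psi=\ui\mathsf P\psi .
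\]
Put $\xi_k=S_k^1/s_k=1-n_k/s_k$ for $k\geq1$, and $\xi_0=0$. By \eqref{eq:GD}, \eqref{eq:sums} and Lemma~\ref{lem:n},
\begin{equation}\label{eq:eta}
\|\sfG^{-1/2}\eta\|^2\leq\tfrac12\sum_km_k\leq\frac CK,\qquad\langle\eta,w_k\psi\rangle=\tfrac12\langle\xi_k\rangle=\tfrac12+O(K^{-1/2})\quad(k\geq1).
\end{equation}
The derivation $\mathcal D=-\ui[\mathsf P,\cdot\,]$ satisfies $\mathcal DZ_k=(f_k/s_k)S_k^1$ and $\mathcal DS_k^1=-(f_k/s_k)Z_k$. In particular, $\mathcal Dw_k=\xi_k$. By \eqref{eq:sumrule},
\[
\|\sfG^{1/2}\eta\|^2=\tfrac12\langle\mathcal D^2\sfH\rangle=\sum_{k=0}^{L-1}g_k\langle(\xi_{k+1}-\xi_k)^2\rangle+\sum_{k=1}^L\frac{m_k}{s_k}\Big(\tfrac12\langle S_k^1\rangle-\langle Z_k(qZ)_k\rangle\Big).
\]
The term $k=0$ is at most $g_0$. By Lemma~\ref{lem:n}, the other terms of the first sum add up to at most $2\sum_kf_k^2s_k^{-2}\langle n_k^2\rangle\leq C\sum_km_k$. By \eqref{eq:Zbounds}, the second sum obeys the same bound. Hence $\|\sfG^{1/2}\eta\|^2\leq g_0+C/K$. Expanding the square and using \eqref{eq:eta} and Lemma~\ref{lem:GD}, we find
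\begin{equation}\label{eq:saturate}
\big\|\sfG^{1/2}\eta-2g_0\sfG^{-1/2}w_1\psi\big\|^2\leq g_0+\frac CK-2g_0\langle\xi_1\rangle+g_0\leq CK^{-1/2}.
\end{equation}

For $\omega,\theta>0$ we have $\int_0^\theta(1-t/\theta)\sin(t\omega)\,\ud t=\omega^{-1}(1-\sin(\theta\omega)/(\theta\omega))$. With \eqref{eq:saturate}, \eqref{eq:wbounds} and \eqref{eq:eta}, it follows that
\begin{align*}
2g_0\int_0^\theta\Big(1-\frac t\theta\Big)\Xi_L(t)\,\ud t
&=\Big\langle\sfG^{-1/2}w_L\psi,\Big(1-\frac{\sin\theta\sfG}{\theta\sfG}\Big)\,2g_0\sfG^{-1/2}w_1\psi\Big\rangle\\
&\geq\langle w_L\psi,\eta\rangle-\frac1\theta\big\langle\sfG^{-1/2}w_L\psi,\sin(\theta\sfG)\,\sfG^{-1/2}\eta\big\rangle-CK^{-1/4}\\
&\geq\frac12-\frac{C}{\theta\sqrt K}-CK^{-1/4}.
\end{align*}
Choose $\theta$ as a large constant times $K^{-1/2}$. For large $K$ the right-hand side is then at least $1/4$, so $\max_{[0,\theta]}\Xi_L\geq1/(4g_0\theta)$.
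\end{proof}

\subsection{Realization of the chain by bosons}

Each spin will be represented by bosons on two adjacent sites. The interaction will keep them there by detuning the surrounding sites. We write $|\cdot|$ for the $\ell^1$ norm on $\Z^d$, and $e_1,\dots,e_d$ for the unit vectors.

Let $\cC^+$ consist of $0$ and its neighbors other than $e_1$. Let $\cC^-$ consist of $e_1$ and its neighbors other than $0$. Their disjoint union $\cC$ has diameter three. We call $0$ and $e_1$ the \emph{core sites} of $\cC$, and the others its \emph{wall sites}. Let $\chi=\pm1$ on $\cC^\pm$, and let $\omega$ be the indicator function of the wall sites. If $x,y\in\cC$ are not both wall sites, then $|x-y|=\frac12(1-\chi(x)\chi(y))+\omega(x)+\omega(y)$. For such pairs, the function $v_0(z)=\frac12(3-|z|)_+$ therefore satisfies
\begin{equation}\label{eq:tent}
v_0(x-y)=\tfrac54+\tfrac14\chi(x)\chi(y)-\tfrac12\big(\omega(x)+\omega(y)\big).
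\end{equation}
For $1\leq i\leq d$ and $1\leq b\leq\nu$, the vectors $D_{i,b}=100\nu e_i+10be_1$ are distinct. We define
\begin{equation}\label{eq:v}
v(x,y)=v_0(x-y)+\sum_{i,b}q^{(b)}\big(v_0(x-y-D_{i,b})+v_0(x-y+D_{i,b})\big).
\end{equation}
This potential has the properties listed in Theorem~\ref{thm:sharp}. It does not depend on $K$ or $L$.

Given $L$, choose $b_k$ with $q_{k,k+1}=q^{(b_k)}$. For any directions $i_1,\dots,i_{L-1}\in\{1,\dots,d\}$ put
\[
z_1=0,\qquad z_{k+1}=z_k+D_{i_k,b_k},\qquad\cC_k=z_k+\cC,\qquad\cC_k^\pm=z_k+\cC^\pm .
\]
All $z_k$ and $D_{i,b}$ lie in $10\Z^d$. Moreover, $|D_{i,b}|\leq110\nu$, whereas $|z_k-z_l|\geq200\nu$ if $|k-l|\geq2$. It follows that
\begin{equation}\label{eq:vcells}
v(z_k+x,z_l+y)=q_{kl}\,v_0(x-y)\qquad(x,y\in\cC).
\end{equation}
Set $\Delta_k=2\sum_lq_{kl}s_l-1\geq s_k$. Let $\varphi_k^\pm$ be the normalization of the function that equals $1$ on the core site of $\cC_k^\pm$, equals $-1/(2\Delta_k)$ on its wall sites, and vanishes elsewhere.

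Let $\cK\subset\sF$ be the space of states with exactly $2s_k$ particles in the span of $\varphi_k^+,\varphi_k^-$ for each $k$, and no other particles. The Schwinger representation identifies $\cK$ with the Hilbert space of the spin chain, in such a way that on $\cK$
\begin{equation}\label{eq:Schwinger}
S_k^1=\tfrac12\big(a^*(\varphi_k^+)a(\varphi_k^-)+a^*(\varphi_k^-)a(\varphi_k^+)\big),\qquad Z_k=\tfrac12\big(N_{\cC_k^+}-N_{\cC_k^-}\big).
\end{equation}

\begin{lm}\label{lem:embed}
There is $\mathsf e\in\R$, depending on the chain, such that for all unit vectors $\Psi\in\cK$ and all $t\in\R$,
\[
\big\|\ue^{-\ui tH}\Psi-\ue^{-\ui t(\sfH+\mathsf e)}\Psi\big\|\leq C|t|K^{-1/2}.
\]
\end{lm}

\begin{proof}
By Duhamel's formula and \eqref{eq:sums}, it suffices to show that $\|(H-\sfH-\mathsf e)\Psi\|\leq C\sum_ks_k^{-1/2}$.

The vector $\Psi$ is supported on configurations with $2s_k$ particles in $\cC_k$ and none elsewhere. The interaction is the sum of $v$ over ordered pairs of distinct particles. Let $N_k^{\rm w}$ count the particles on the wall sites of $\cC_k$. By \eqref{eq:tent} and \eqref{eq:vcells}, on these configurations the interaction equals
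\[
\text{const}+Z\cdot qZ-\sum_k\Delta_kN_k^{\rm w}+V',\qquad|V'|\leq C\sum_{k\leq L}N_k^{\rm w}(N_k^{\rm w}-1)+C\sum_{k<L}N_k^{\rm w}N_{k+1}^{\rm w}.
\]
Let $\omega_k$ be the indicator function of the wall sites of $\cC_k$. Its compression to the span of $\varphi_k^\pm$ is a multiple of the identity, of size $O(\Delta_k^{-2})$. So in any state in $\cK$, the $N_k^{\rm w}$ are independent binomial random variables with means $O(s_k^{-1})$. This gives
\[
\|N_k^{\rm w}(N_k^{\rm w}-1)\Psi\|\leq Cs_k^{-1},\qquad\|N_k^{\rm w}N_{k+1}^{\rm w}\Psi\|\leq C(s_ks_{k+1})^{-1/2},
\]
and hence $\|V'\Psi\|\leq C\sum_ks_k^{-1}$.

The hopping term and $-\sum_k\Delta_kN_k^{\rm w}$ together form the second quantization of $h=-\frac12\mathrm{Adj}-\sum_k\Delta_k\omega_k$, where $\mathrm{Adj}$ is the adjacency matrix of $\Z^d$. In $h\varphi_k^\pm$ the terms of order one on the wall sites cancel, by the choice of $\varphi_k^\pm$. Therefore
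\[
h\varphi_k^\pm=\mathsf e_k\varphi_k^\pm-J_k\varphi_k^\mp+r_k^\pm,\qquad\|r_k^\pm\|\leq C/\Delta_k,
\]
with $r_k^\pm$ orthogonal to all the $\varphi_l^+,\varphi_l^-$. The number $\mathsf e_k$ is the same for both signs, by the reflection symmetry of $\cC$. No core site is adjacent to a wall site of the opposite half, so $J_k=\frac12+O(\Delta_k^{-2})$. Thus the second quantization of $h$ maps $\Psi$ to
\[
\sum_k\big(2s_k\mathsf e_k-2J_kS_k^1\big)\Psi+\sum_{k,\pm}a^*(r_k^\pm)a(\varphi_k^\pm)\Psi .
\]
Replacing $2J_k$ by $1$ costs at most $Cs_k^{-1}$. The modes $r_k^\pm$ are empty, so
\[
\|a^*(r_k^\pm)a(\varphi_k^\pm)\Psi\|=\|r_k^\pm\|\,\|a(\varphi_k^\pm)\Psi\|\leq Cs_k^{-1/2}.
\]
Collecting the constants in $\mathsf e$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharpproof}

Let $v$ be given by \eqref{eq:v}, let $X=\cC$, and put
\[
A=\frac{1}{2f_1}\big(N_{\cC^+}-N_{\cC^-}\big)\1_{N_X\leq2s_1}.
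\]
This observable depends on $K$, but not on $L$ or the directions. It acts as $w_1$ on $\cK$, and $\|A\|\leq CK$. We regard the ground state $\psi$ as a vector in $\cK$. Two applications of Lemma~\ref{lem:embed} give
\[
\|\tau_t(A)\psi-\ue^{\ui t\sfG}w_1\psi\|\leq C|t|K^{1/2}.
\]
Let $O$ be bounded, self-adjoint and supported in $X[L]$. The set $\cC_L$ is disjoint from $X[L]$. By \eqref{eq:Schwinger}, this implies $\operatorname{Im}\langle w_L\psi,O\psi\rangle=0$. Since $\|w_L\psi\|\leq CK^{1/4}$, we obtain
\[
\|(\tau_t(A)-O)\psi\|\geq cK^{-1/4}|\Xi_L(t)|-C|t|K^{1/2}.
\]
By Proposition~\ref{prop:response}, the right-hand side is at least $cK^{1/4}-C$ whenever $|t-t_L|\leq1/K$. We now fix $K$ so large that this exceeds one and that $t_L\leq T$ for all $L$. From here on, constants may depend on $K$ and $p$.

We choose the directions at random, by P\'olya's urn. Put $\pi_1=0$. Given $\pi_k\in\N_0^d$, let $i_k=i$ with probability $(\pi_k\cdot e_i+1)/(k-1+d)$, and put $\pi_{k+1}=\pi_k+e_{i_k}$. By induction, $\pi_k$ is uniformly distributed on $\{\pi\in\N_0^d:|\pi|=k-1\}$, a set with at least $ck^{d-1}$ elements. Let $\gamma_L$ be the average of the vector states given by $\psi$ over the directions. The time $t_L$ does not depend on the directions. Hence
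\begin{equation}\label{eq:lower}
\|\tau_t(A)-O\|_{\gamma_L}\geq1\qquad\text{if }|t-t_L|\leq1/K\text{ and }O=O^*\in\fA_{X[L]} .
\end{equation}

Both $z_k-100\nu\pi_k$ and $|z_k|$ are deterministic, and $|z_{k+1}|-|z_k|\geq100$. So a given site can belong to $\cC_k$ for at most one value of $k$, and it does so with probability at most $Ck^{1-d}$. In that event it holds at most $2s_k\leq Ck^2\log^4(k+3)$ particles. Therefore
\begin{equation}\label{eq:momL}
\sup_x\gamma_L\big((1+N_x)^p\big)\leq1+C\max_{1\leq k\leq L}k^{2p+1-d}\log^{4p}(k+3).
\end{equation}

(a) Choose a sequence $L\to\infty$ along which $t_L$ converges to some $t$. Let $\gamma$ be a weak$^*$ accumulation point of the corresponding $\gamma_L$. For $p<(d-1)/2$ the right-hand side of \eqref{eq:momL} is bounded in $L$, so $\gamma$ is admissible. The bound \eqref{eq:lower} passes to $\gamma$ for every local self-adjoint $O$, and by norm continuity for every self-adjoint $O\in\fA$.

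(b) Take $L=\ell$. Let $\gamma$ be the mixture of $\gamma_L$ and the vacuum with weights $\vartheta$ and $1-\vartheta$, where $\vartheta=c\,\ell^{\,d-1-2p}(\log\ell)^{-4p}$. For small $c$, \eqref{eq:momL} shows that $\gamma$ satisfies \eqref{eq:moment} with $M=2$. By \eqref{eq:lower}, $\|\tau_t(A)-\tau_t^{X[\ell]}(A)\|_\gamma\geq\sqrt\vartheta$ at $t=t_L$. \qed

\section{Equilibrium states}\label{sec:KMS}

Finally, we extend the KMS theorem of \cite[Sect.~5]{DLL} from $p>2d+2$ to the range \eqref{eq:range}. For $d\leq3$, a uniform bound on the mean occupation numbers of the Gibbs states is now enough. Theorem~\ref{thm:sharp} does not concern Gibbs states, and we do not claim that \eqref{eq:range} is necessary here.

\begin{thm}\label{thm:KMS}
Let $\beta>0$. For $\Lambda\Subset\Gamma$, let $\mu_\Lambda\in\R$ be such that $\ue^{-\beta(H_\Lambda-\mu_\Lambda N_\Lambda)}$ is of trace class on $\sF_\Lambda$. Let $\gamma_\Lambda$ be the corresponding Gibbs state, extended by the vacuum outside $\Lambda$. Suppose that all $\gamma_\Lambda$ satisfy \eqref{eq:moment} with the same $M$ and $p$, and that \eqref{eq:range} holds.

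Then every weak$^*$ accumulation point $\gamma$ of the net $(\gamma_\Lambda)$ satisfies $\gamma\circ\tau_t=\gamma$ on $\fA$. Moreover, for all $A,B\in\fA$ there is a bounded continuous function $F$ on the strip $-\beta\leq\operatorname{Im}z\leq0$, holomorphic in its interior, with
\[
F(t)=\gamma(\tau_t(A)B),\qquad F(t-\ui\beta)=\gamma(B\tau_t(A))\qquad(t\in\R).
\]
In particular, Theorem~\ref{thm:GNS} applies to $\gamma$.
\end{thm}

\begin{proof}
We follow the scheme of \cite{DLL}. The derivative bound used there requires four moments, and we replace it by \eqref{eq:equi}.

Pass to a subnet along which $\gamma_\Lambda\to\gamma$. The state $\gamma$ is $(M,p)$-admissible. Let $A,B\in\fA_X$ and $\Lambda\supseteq X$. Since $A$ commutes with $N_\Lambda$, its evolution $\tau_t^\Lambda(A)$ is also generated by $H_\Lambda-\mu_\Lambda N_\Lambda$. The KMS property of Gibbs states \cite[Sect.~5.3]{BR} provides a continuous function $F_\Lambda$ on the strip, holomorphic in its interior, with $|F_\Lambda|\leq\|A\|\|B\|$ and
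\[
F_\Lambda(t)=\gamma_\Lambda(\tau_t^\Lambda(A)B),\qquad F_\Lambda(t-\ui\beta)=\gamma_\Lambda(B\tau_t^\Lambda(A)).
\]

For fixed $\ell$, the functions $t\mapsto\gamma_\Lambda(\tau_t^{X[\ell]}(A)B)$ converge pointwise to $\gamma(\tau_t^{X[\ell]}(A)B)$. They are equicontinuous by \eqref{eq:equi}, so the convergence is locally uniform. Apply \eqref{eq:weak} to $\gamma_\Lambda$ and to $\gamma$, and let $\ell\to\infty$. This shows that $F_\Lambda(t)\to\gamma(\tau_t(A)B)$ locally uniformly. In the same way, $F_\Lambda(t-\ui\beta)\to\gamma(B\tau_t(A))$.

Consequently, $\ue^{-z^2}F_\Lambda(z)$ is a uniformly Cauchy net on the boundary of the strip. By the maximum principle it is uniformly Cauchy on the whole strip, and $F=\lim F_\Lambda$ has the required properties. For $B=\1$ we have $F_\Lambda(t)=\gamma_\Lambda(A)$, which gives the invariance. Both conclusions extend to $A,B\in\fA$ by norm approximation and the three lines theorem.
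\end{proof}

\end{document}
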